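\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ct}{ct}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Isoperimetry under Measure-Contraction property:\\ a gap theorem and the role of branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
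\maketitle

\begin{abstract}
We improve the isoperimetric inequality of Cavalletti and Santarcangelo for essentially non-branching $\MCP(K,N)$ spaces of bounded diameter. Unless the space is a segment or a circle, the inequality holds with an explicit profile that is strictly larger, for all values of the parameters. Metric rigidity follows for every $K$. We also prove that the inequality is false without the non-branching assumption: the profile, of order at least $2^{-N}$ under that assumption, can then be as small as $e^{-N^2/4+O(N\log N)}$.
\end{abstract}

\section{Introduction}

An isoperimetric comparison theorem bounds from below the boundary measure of a set in terms of its volume and of a few geometric parameters of the ambient space. In a metric measure space $(X,\sfd,\mm)$ with $\mm(X)=1$, the relevant quantities are the Minkowski content and the isoperimetric profile,
\[
\mm^+(E)=\liminf_{\delta\to0}\frac{\mm(E^\delta)-\mm(E)}{\delta},\qquad
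\I_X(v)=\inf\{\mm^+(E):\ \mm(E)=v\},
\]
where $E$ is Borel and $E^\delta=\{x:\sfd(x,E)<\delta\}$.

The prototype is the L\'evy--Gromov inequality \cite{Gro}, which compares a manifold of positive Ricci curvature with the round sphere. E.~Milman \cite{Mil} found the optimal bound for weighted manifolds of diameter at most $D$ satisfying the Curvature-Dimension condition $\CD(K,N)$. Cavalletti and Mondino \cite{CM1}, building on the needle decomposition of Klartag \cite{Kl}, proved the same bound for the essentially non-branching $\CD(K,N)$ spaces of Lott--Villani \cite{LV} and Sturm \cite{St}.

\subsection{Improved inequality under Measure-Contraction property}

The Measure-Contraction property $\MCP(K,N)$ of Ohta \cite{Oh} and Sturm \cite{St} is weaker than $\CD(K,N)$, since it controls only the transport towards a point. Cavalletti and Santarcangelo \cite{CS} proved that an essentially non-branching $\MCP(K,N)$ space with $\mm(X)=1$ and diameter at most $D$ satisfies
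\begin{equation}\label{E:CS}
\I_X(v)\ge \I_{K,N,D}(v),\qquad v\in(0,1),
\end{equation}
for a model profile recalled in \eqref{E:I}. The bound is attained by weighted segments. For $K\le0$ they showed that equality forces a measure theoretic product structure, and they left rigidity open for $K>0$. Sharp Poincar\'e inequalities \cite{HM,Han} and a noncompact version of \eqref{E:CS} \cite{CMa} were later obtained, again for essentially non-branching spaces.

We call $X$ \emph{one-dimensional} if it is isometric to a compact interval (possibly a point) or to a circle. Our first result is that every other space satisfies a better inequality, with a profile $\J_{K,N,D}$ given explicitly in \eqref{E:J}.

\begin{theorem}\label{T:main}
Let $K\in\R$, $N\in(1,\infty)$ and $D\in(0,\infty)$. Let $(X,\sfd,\mm)$ be an essentially non-branching $\MCP(K,N)$ space with $\mm(X)=1$ and diameter at most $D$. If $X$ is not one-dimensional, then $N\ge2$ and
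\begin{equation}\label{E:main}
\I_X(v)\ \ge\ \J_{K,N,D}(v)\ >\ \I_{K,N,D}(v)\qquad\text{for all }v\in(0,1).
\end{equation}
For $K=0$ and $v=1/2$ the ratio $\J_{K,N,D}(v)/\I_{K,N,D}(v)$ is at least $6/5$ for every $N\ge2$, and at least $4/\pi-o(1)$ as $N\to\infty$.
\end{theorem}

We deduce that, whatever the sign of $K$, equality in \eqref{E:CS} holds only for the model segments of \cite{CS} (Theorem \ref{T:rigid}).

The gain comes from a stronger form of localization. It was known that the density $h$ of a needle is bounded below by each of the two terms on the right of
\begin{equation}\label{E:add}
h(c)\ \ge\ \left(\frac{s(b-c)}{s(b-a)}\right)^{N-1}h(a)+\left(\frac{s(c-a)}{s(b-a)}\right)^{N-1}h(b),\qquad a<c<b,
\end{equation}
with $s$ as in \eqref{E:s}. Theorem \ref{T:add} shows that $h$ is bounded below by their \emph{sum} as soon as $X$ is not one-dimensional. In particular, such spaces satisfy $\CD(K,2)$ if they satisfy $\MCP(K,2)$.

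Inequality \eqref{E:add} is the case of topological dimension $2$ of the condition on densities introduced by E.~Milman in \cite[Section 7.1]{Mil2}. On ideal sub-Riemannian manifolds he derived that condition, with the true topological dimension, from the Jacobian inequalities of \cite{CMS,BKS,BR}. No Jacobians are available in our setting. We argue instead as in the elementary proof of $|A+B|\ge|A|+|B|$ in $\R^k$, by fitting two disjoint contracted sets inside the interpolating one. The approximation of a target by finite sets that we use for this is a standard device; see \cite{CM2}.

It is natural to ask whether \eqref{E:CS} holds for all $\MCP(K,N)$ spaces. Our second result says that it does not, even up to a factor exponential in $N$.

\begin{theorem}\label{T:counter}
For all $K\in\R$, $N\ge5$, $D>0$ and $v\in(0,1)$ there is a compact $\MCP(K,N)$ space with $\mm(X)=1$, diameter at most $D$, and
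\[
\I_X(v)\le \max\{D^{-1},\sqrt{K^+}\}\,(2N^2)^N e^{-(N-4)^2/4}.
\]
By contrast, $\I_{K,N,D}(v)\ge 2^{2-N}D^{-1}e^{-K^-D^2/2}\min\{v,1-v\}$. Hence, for any fixed $K,D,v$, inequality \eqref{E:CS} fails without the non-branching assumption for all large $N$. For $K=0$ and $v=1/2$ it fails on a planar rectangle for every $N\ge30$.
\end{theorem}

Here $K^\pm=\max\{\pm K,0\}$. The examples are boxes with the sup norm and a smooth positive density. The use of the sup norm to build branching $\MCP$ spaces goes back to Ketterer and Rajala \cite{KR}, who used it to disprove topological rigidity statements.

Two questions remain open. For $N=2$ we obtain the optimal bound of \cite{Mil} (Corollary \ref{C:two}), but for $N>2$ we do not claim that $\J_{K,N,D}$ is optimal; see Remark \ref{R:upper}. We also do not know whether the infimum of $\I_X(v)$ over all $\MCP(K,N)$ spaces of diameter at most $D$ is positive.

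Section \ref{S:back} fixes the notation. Section \ref{S:oned} studies the densities satisfying \eqref{E:add}. Section \ref{S:iso} proves \eqref{E:add} for needles, and then Theorem \ref{T:main} and rigidity. Section \ref{S:branch} proves Theorem \ref{T:counter}.

\section{Backgrounds}\label{S:back}

Throughout, $(X,\sfd)$ is a complete separable metric space of diameter at most $D<\infty$, and $\mm$ is a Borel probability measure with full support. Geodesics are minimizing and have constant speed. We write $\mathrm{Geo}(X)$ for those parametrized on $[0,1]$, and $\mathrm e_t(\gamma)=\gamma_t$.

Following \cite{RS}, $X$ is \emph{essentially non-branching} if every $W_2$-optimal dynamical plan between absolutely continuous measures is concentrated on a set of geodesics in which no two distinct elements agree on an initial interval.

\subsection{Measure-Contraction Property}

Fix $K\in\R$ and $N\in(1,\infty)$, and put $n=N-1$. Let $D_*=\pi\sqrt{n/K}$ if $K>0$ and $D_*=\infty$ otherwise. Define $s$, $\ct$ and $S$ by
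\begin{equation}\label{E:s}
s''+\frac Kn s=0,\quad s(0)=0,\quad s'(0)=1,\qquad \ct=\frac{s'}{s},\qquad S(r)=\int_0^r s(t)^n\,dt .
\end{equation}
The function $\ct$ is strictly decreasing on $(0,D_*)$.

\begin{definition}[\cite{Oh}]
Let $\varsigma_t(\theta)=t\,(s(t\theta)/s(\theta))^n$. The space satisfies $\MCP(K,N)$ if, for every $o\in X$ and every Borel set $E\subset B_{D_*}(o)$ with $\mm(E)>0$, there is a probability measure $\nu$ on $\mathrm{Geo}(X)$ with $(\mathrm e_0)_\sharp\nu=\mm|_E/\mm(E)$, $(\mathrm e_1)_\sharp\nu=\delta_o$ and
\[
(\mathrm e_t)_\sharp\big(\varsigma_{1-t}(\sfd(\gamma_0,\gamma_1))\,\nu\big)\le \mm/\mm(E)\qquad\text{for all }t\in[0,1].
\]
\end{definition}

For $K=0$ one has $\varsigma_t=t^N$. By \cite{Oh}, a bounded $\MCP(K,N)$ space is compact and geodesic, its measure is doubling, and its diameter is at most $D_*$.

We now rewrite the profile of \cite{CS}. On $\Delta=\{(c,c'): c,c'>0,\ c+c'\le\min\{D,D_*\}\}$ set
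\[
A(c,c')=\int_0^c\left(\frac{s(c'+t)}{s(c')}\right)^n dt,\qquad
\Phi(c,c')=\max\left\{\frac{v}{A(c,c')},\frac{1-v}{A(c',c)}\right\}.
\]
The function $A$ is $C^1$. Since $s(c'+t)/s(c')=s'(t)+s(t)\ct(c')$, we have
\begin{equation}\label{E:dA}
\partial_cA(c,c')=\left(\frac{s(c+c')}{s(c')}\right)^n\ge0,\qquad \partial_{c'}A(c,c')<0 .
\end{equation}
Thus, on each segment $c+c'=L$, the function $\Phi$ is smallest exactly where its two entries agree. By \cite[Theorem 3.7]{CS}, this common value is the optimal perimeter among $\MCP(K,N)$ densities on $[0,L]$. Therefore
\begin{equation}\label{E:I}
\I_{K,N,D}(v)=\inf_\Delta\Phi,\qquad\text{and for instance}\qquad \I_{0,N,D}(1/2)=\frac{N}{(2^N-1)D}.
\end{equation}

Let $\kappa=\sqrt{K^-/n}$. If $t\le c\le c'$, the addition formula gives $s(c'+t)\le 2\cosh(\kappa D)s(c')$. As $\cosh(\kappa D)^n\le e^{K^-D^2/2}$, it follows that
\begin{equation}\label{E:coercive}
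\Phi(c,c')\ge \frac{\min\{v,1-v\}}{\min\{c,c'\}}\,2^{-n}e^{-K^-D^2/2}.
\end{equation}
Since $\min\{c,c'\}\le D/2$, this is also the lower bound for $\I_{K,N,D}$ stated in Theorem \ref{T:counter}.

\section{One-dimensional analysis}\label{S:oned}

A positive continuous function $h$ on an open interval of length at most $\min\{D,D_*\}$ will be called \emph{additive} if it satisfies \eqref{E:add} for all $a<c<b$ in the interval.

We first define the improved profile. For $(t,t')\in\Delta$ let
\[
C(t,t')=\left(\frac{s(t+t')}{s(t)s(t')}\right)^n=(\ct(t)+\ct(t'))^n .
\]
Let $(c,c')\in\Delta$ and $(p,p')\in[0,1]^2\setminus\{(0,0)\}$. For $\tau\in(0,1)$ define $t_\tau\in(0,c]$ and $t'_\tau\in(0,c']$ by
\[
S(t_\tau)=S(c)\min\{1,\tau/p\},\qquad S(t'_\tau)=S(c')\min\{1,(1-\tau)/p'\},
\]
where division by zero gives $+\infty$. Put
\[
\Gamma_{p,p'}(c,c')=\int_0^1C(t_\tau,t'_\tau)\,d\tau>0 .
\]
Locally uniformly in $(c,c')$, the integrand is $O(\tau^{-n/N}+(1-\tau)^{-n/N})$. So $\Gamma_{p,p'}$ is finite and continuous on $\Delta$. The new profile is
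\begin{equation}\label{E:J}
\J_{K,N,D}(v)=\inf_\Delta\Psi,\qquad
\Psi(c,c')=\sup_{p,p'}\ \frac{1}{\Gamma_{p,p'}(c,c')}\left(\frac{p\,v}{S(c)}+\frac{p'(1-v)}{S(c')}\right).
\end{equation}
We shall use the change of variables
\begin{equation}\label{E:change}
\int_0^pU(t_\tau)\,d\tau=\frac{p}{S(c)}\int_0^cU(t)s(t)^n\,dt
\end{equation}
and its analogue for $t'_\tau$ on $(1-p',1)$. For $U=C(\cdot,c')$ the right-hand side equals $pA(c,c')/S(c)$. Hence the choices $(p,p')=(1,0)$ and $(0,1)$ show that $\Psi\ge\Phi$.

\subsection{One-dimensional isoperimetric inequality}

For a density $h$ on $(0,L)$ write $M_-(c)=\int_0^ch$ and $M_+(c)=\int_c^Lh$. Given $v\in(0,1)$ and $J>0$, consider the condition that, for all $c\in(0,L)$,
\begin{equation}\label{E:H}
\min\left\{\frac{M_-(c)}{v},\frac{M_+(c)}{1-v}\right\}\le\frac{h(c)}{J}
\quad\text{and}\quad
\min\left\{\frac{M_+(c)}{v},\frac{M_-(c)}{1-v}\right\}\le\frac{h(c)}{J}.
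\end{equation}

\begin{proposition}\label{P:H}
Every additive density satisfies \eqref{E:H} with $J=\J_{K,N,D}(v)$.
\end{proposition}

\begin{proof}
Let $c'=L-c$. Set $U(t)=h(c-t)/s(t)^n$ for $0<t<c$ and $V(t')=h(c+t')/s(t')^n$ for $0<t'<c'$, and let $U(c)=V(c')=0$. Multiplying \eqref{E:add}, with $a=c-t$ and $b=c+t'$, by $C(t,t')$ gives
\[
U(t)+V(t')\le h(c)\,C(t,t').
\]
This remains true for $t=c$ or $t'=c'$, because $U,V\ge0$ and $C$ is continuous. Evaluate at $(t_\tau,t'_\tau)$ and integrate in $\tau$. By \eqref{E:change},
\[
\frac{p\,M_-(c)}{S(c)}+\frac{p'M_+(c)}{S(c')}\le h(c)\,\Gamma_{p,p'}(c,c').
\]
If $\lambda$ denotes the first minimum in \eqref{E:H}, this yields $\lambda\Psi(c,c')\le h(c)$, and so $\lambda\le h(c)/J$. The second inequality follows by reflecting $h$.
\end{proof}

\begin{lemma}\label{L:flux}
Let $h$ be a probability density on $(0,L)$ satisfying \eqref{E:H}, and let $\int_Eh=v$. Then every Lipschitz function $f$ satisfies
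\[
\int_0^Lf\,(\chi_E-v)\,h\le\frac{v(1-v)}{J}\int_0^L|f'|\,h .
\]
\end{lemma}

\begin{proof}
The function $\sigma(c)=\int_0^c(\chi_E-v)h=-\int_c^L(\chi_E-v)h$ vanishes at $0$ and $L$. Moreover
\[
-\min\{vM_-,(1-v)M_+\}\le\sigma\le\min\{(1-v)M_-,vM_+\}.
\]
By \eqref{E:H}, $|\sigma|\le v(1-v)h/J$. Now integrate by parts.
\end{proof}

\subsection{Comparison of the two profiles}

\begin{proposition}\label{P:strict}
For all $K,N,D$ and $v\in(0,1)$ one has $\J_{K,N,D}(v)>\I_{K,N,D}(v)$.
\end{proposition}

\begin{proof}
The function $\Psi$ is lower semicontinuous and $\Psi\ge\Phi$. By \eqref{E:coercive} it attains its infimum at some $(c,c')\in\Delta$. Suppose that this infimum equals $I=\I_{K,N,D}(v)$. Then $(c,c')$ also minimizes $\Phi$, so
\[
v=I\,A(c,c'),\qquad 1-v=I\,A(c',c).
\]
We claim that $c+c'<D_*$. Otherwise the first derivative in \eqref{E:dA} vanishes both at $(c,c')$ and at $(c',c)$. Passing to $(c-\ve,c'-\ve)$ would then increase both $A(c,c')$ and $A(c',c)$, and so decrease $\Phi$. Therefore $C(c,c')>0$.

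Take $p=p'>1/2$. We have $t'_\tau=c'$ for $\tau\le1-p$ and $t_\tau=c$ for $\tau\ge p$. By \eqref{E:change},
\[
\Gamma_{p,p}(c,c')-\frac{pA(c,c')}{S(c)}-\frac{pA(c',c)}{S(c')}
=\int_{1-p}^p\big[C(t_\tau,t'_\tau)-C(t_\tau,c')-C(c,t'_\tau)\big]\,d\tau .
\]
As $p\downarrow1/2$ the integrand tends uniformly to $-C(c,c')$. So the left-hand side is negative for $p$ close to $1/2$. This gives $\Psi(c,c')>I$, a contradiction.
\end{proof}

\begin{proposition}\label{P:ratio}
For $N\ge2$,
\[
\frac{\J_{0,N,D}(1/2)}{\I_{0,N,D}(1/2)}\ \ge\ \Theta_N:=\frac{\int_0^1(1+r)^{n}\,dr}{\int_0^1(1+r)^{n}(1+r^N)^{-1-1/N}\,dr}.
\]
Moreover $\Theta_2=3/2$, $\Theta_N\ge6/5$ for all $N\ge 2$, and $\Theta_N\to4/\pi$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Take $p=p'=1$, and write $\alpha=1/c$, $\beta=1/c'$, $x=\tau^{-1/N}$, $y=(1-\tau)^{-1/N}$. Since $n\ge1$, Jensen's inequality gives $(\alpha x+\beta y)^n\le(x+y)^{n-1}(\alpha^nx+\beta^ny)$. By the symmetry $\tau\mapsto1-\tau$,
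\[
\Gamma_{1,1}(c,c')=\int_0^1(\alpha x+\beta y)^n\,d\tau\le\frac{\alpha^n+\beta^n}{2}\,G,\qquad G=\int_0^1(x+y)^n\,d\tau .
\]
Consequently
\[
\Psi(c,c')\ge\frac NG\,\frac{\alpha^N+\beta^N}{\alpha^n+\beta^n}\ge\frac NG\,\frac{\alpha+\beta}{2}\ge\frac{2N}{GD}.
\]
The substitution $\tau=r^N/(1+r^N)$ on $(0,1/2)$ gives $G=2N\int_0^1(1+r)^n(1+r^N)^{-1-1/N}dr$. Together with \eqref{E:I}, this proves the first claim. For $N=2$ the two integrals defining $\Theta_N$ equal $3/2$ and $1$.

Let $r$ be a random variable on $(0,1)$ with density proportional to $(1+r)^n$, so that $\Theta_N^{-1}=\mathbb E(1+r^N)^{-1-1/N}$. From $1+r\ge2\sqrt r$ we get $\mathbb E\,r^N\ge N/(3N+1)$. For $z\in[0,1]$, convexity gives
\[
(1+z)^{-1-1/N}\le1-(1-2^{-1-1/N})z\le1-\frac{2N+1}{4N}\,z .
\]
Hence $\Theta_N^{-1}\le1-\frac{2N+1}{4(3N+1)}\le\frac56$.

Finally, the distribution function of $r^{N/2}$ is $((1+w^{2/N})^N-1)/(2^N-1)$, which tends to $w$. So $\Theta_N^{-1}\to\int_0^1(1+w^2)^{-1}dw=\pi/4$.
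\end{proof}

\section{Isoperimetric inequality}\label{S:iso}

In this section $(X,\sfd,\mm)$ is an essentially non-branching $\MCP(K,N)$ space. For a $1$-Lipschitz function $u$ let
\[
R_u(x)=\{y:|u(x)-u(y)|=\sfd(x,y)\},\qquad \T_u=\{x:R_u(x)\ne\{x\}\}.
\]
We use localization in the form below. The disintegration and the estimate (iii) are in \cite[Section 3]{CM3}, following \cite{BC}. The maximality of the needles in (i) is \cite[Theorem 7.10]{CMi}. For the last statement see \cite{CM1} and \cite[Section 4]{CS}.

\begin{theorem}[Localization]\label{T:loc}
For every $1$-Lipschitz $u$ there are a Borel set $Q\subset X$ and a finite measure $\qq$ on $Q$ with the following properties. For each $\alpha\in Q$ there are an open interval $I_\alpha$, a unit speed geodesic $\gamma_\alpha:I_\alpha\to X$ with $u(\gamma_\alpha(t))=t$, and a positive continuous probability density $h_\alpha$ on $I_\alpha$, all depending in a Borel way on $\alpha$, such that:
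\begin{itemize}
\item[(i)] the needles $X_\alpha=\gamma_\alpha(I_\alpha)$ are pairwise disjoint, and $R_u(x)=\overline{X_\alpha}$ for every $x\in X_\alpha$;
\item[(ii)] $\mm|_{\T_u}=\int_Q\mm_\alpha\,\qq(d\alpha)$, where $\mm_\alpha=(\gamma_\alpha)_\sharp(h_\alpha\,dt)$;
\item[(iii)] if $t\in I_\alpha$, $e\in\overline{I_\alpha}$ and $t'$ lies strictly between $t$ and $e$, then
\[
h_\alpha(t')\ge\left(\frac{s(|e-t'|)}{s(|e-t|)}\right)^nh_\alpha(t).
\]
\end{itemize}
Given a Borel set $E$ with $\mm(E)=v\in(0,1)$, one can choose $u$ so that $\mm(\T_u)=1$ and $\mm_\alpha(E)=v$ for $\qq$-a.e.\ $\alpha$.
\end{theorem}

We also need a theorem of Schultz \cite[Corollary 3.11]{Sch}: if an essentially non-branching $\MCP(K,N)$ space has a point whose only Gromov--Hausdorff tangent is $(\R,0)$, then it is a one-dimensional manifold, possibly with boundary.

\begin{lemma}\label{L:null}
If $X$ is not one-dimensional, then the image of every geodesic is $\mm$-negligible.
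\end{lemma}

\begin{proof}
Suppose that the image $G$ of a geodesic has positive measure. Theorem \ref{T:loc}, applied to the distance from a point, shows that $\mm$ has no atoms. Since $\mm$ is doubling, $G$ has a density point $z$ that is not one of its endpoints. Doubling then implies $\sup_{B_r(z)}\sfd(\cdot,G)=o(r)$ as $r\to0$. So the only tangent at $z$ is $(\R,0)$, and $X$ is a one-dimensional manifold. Being compact and geodesic, it is a segment or a circle.
\end{proof}

\subsection{Additivity along needles}

\begin{theorem}\label{T:add}
Assume that $X$ is not one-dimensional. Then, for every $1$-Lipschitz function $u$, the density $h_\alpha$ is additive for $\qq$-a.e.\ $\alpha$.
\end{theorem}

\begin{proof}
Fix $a<c<b$ and $0<\eta<(c-a)/2$, and let $Q_0=\{\alpha:[a-\eta,b+2\eta]\subset I_\alpha\}$. Let $Q_1\subset Q_0$ be a nonempty compact set on which $\alpha\mapsto\gamma_\alpha(b)$ is continuous. Its image $Y$ under this map is compact. For a closed interval $H\subset[a-\eta,b+2\eta]$, property (i) gives
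\[
Z_H:=\{\gamma_\alpha(t):\alpha\in Q_1,\ t\in H\}=\{z:u(z)\in H,\ \sfd(z,Y)=|u(z)-b|\},
\]
so $Z_H$ is compact. Put
\[
Z_0=Z_{[a-\eta,a]},\qquad Z=Z_{[c-\eta,c]},\qquad Z_1=Z_{[b+\eta,b+2\eta]},
\]
and let $\ell_0=c-a$ and $\ell_1=b-c+2\eta$. Both numbers are smaller than $b-a$. Sliding $Z_0$ forward by $\ell_0$, or $Z_1$ backward by $\ell_1$, along the needles of $u$ produces $Z$. We will prove
\begin{equation}\label{E:claim}
\mm(Z)\ge\theta_0\,\mm(Z_0)+\theta_1\,\mm(Z_1),\qquad \theta_i=\left(\frac{s(b-a-\ell_i)}{s(b-a)}\right)^n .
\end{equation}
To do so, we perturb $u$ so that the two sets slide along different needles.

\medskip\noindent
{\bf Step 1.} \emph{The perturbed function.}
For $\ve\in(0,\eta)$ choose a finite $\ve$-dense subset $Y_\ve$ of $Y$. Then
\begin{equation}\label{E:net}
b-u(x)\le\sfd(x,Y_\ve)\le b-u(x)+\ve\qquad\text{for }x\in Z_0 .
\end{equation}
Define the $1$-Lipschitz function
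\[
w(z)=\min_{x\in Z_0}\big\{b-\sfd(x,Y_\ve)+\sfd(x,z)\big\}.
\]
By the triangle inequality, $w\ge b-\sfd(\cdot,Y_\ve)$ on $X$, with equality on $Z_0$. We record three properties.
\begin{itemize}
\item[(a)] We have $w\ge u-\ve$ on $X$, and $b<w\le u$ on $Z_1$. The first bound follows from \eqref{E:net} because $u$ is $1$-Lipschitz, and it gives $w>b$ on $Z_1$. For $z=\gamma_\alpha(t)\in Z_1$, the competitor $x=\gamma_\alpha(a)$ gives $w(z)\le t$.
\item[(b)] If $x\in Z_0$ and $y\in Y_\ve$ is a nearest point to $x$, then $w(y)=b=w(x)+\sfd(x,y)$ and $\sfd(x,y)\ge b-a$. Indeed, $b\le w(y)\le w(x)+\sfd(x,y)=b$.
\item[(c)] If $z\in Z_1$ and $x\in Z_0$ realizes the minimum defining $w(z)$, then $w(z)=w(x)+\sfd(x,z)$ and $\sfd(x,z)\ge b-a$.
\end{itemize}
In particular $Z_0\cup Z_1\subset\T_w$.

\medskip\noindent
{\bf Step 2.} \emph{Two disjoint families of needles.}
Apply Theorem \ref{T:loc} to $w$. The needles of $w$ are disjoint, so only finitely many of them contain a point of $Y_\ve$. By Lemma \ref{L:null} these carry no mass, and we discard them.

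Suppose that a remaining needle contains a point $x\in Z_0$. By (i), the point $y$ in (b) lies in the closure of this needle, and it does not lie in the needle itself. So $y$ is its upper endpoint, and $w<b$ on the needle. By (a), the needle does not meet $Z_1$.

Let $F_0^\ve$ be the set obtained by sliding the points of $Z_0$ forward by $\ell_0$ along the remaining needles of $w$. Let $F_1^\ve$ be obtained by sliding the points of $Z_1$ backward by $\ell_1$. By (b), (c) and (i), in each case the needle continues for a length at least $b-a$ in the direction of motion. So the two sets are well defined. They are Borel, being injective Borel images, and (ii) and (iii) give
\[
\mm(F_i^\ve)\ge\theta_i\,\mm(Z_i),\qquad i=0,1.
\]
They lie on different needles, so $F_0^\ve\cap F_1^\ve=\emptyset$.

\medskip\noindent
{\bf Step 3.} \emph{The limit $\ve\to0$.}
Let $\ve_j\to0$ and $z_j\to z$ with $z_j\in F_0^{\ve_j}\cup F_1^{\ve_j}$. We show that $z\in Z$, passing freely to subsequences.

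Suppose first that $z_j\in F_0^{\ve_j}$. Then $z_j$ lies on a geodesic from some $x_j\in Z_0$ to some $y_j\in Y$, with $\sfd(x_j,z_j)=\ell_0$ and $\sfd(x_j,y_j)\le b-u(x_j)+\ve_j$. In the limit we find $x\in Z_0$ and $y\in Y$ with
\[
\sfd(x,z)=\ell_0,\qquad \sfd(x,z)+\sfd(z,y)\le u(y)-u(x).
\]
As $u$ is $1$-Lipschitz, $u(z)-u(x)=\sfd(x,z)=\ell_0$. By (i), $z\in Z$.

Suppose now that $z_j\in F_1^{\ve_j}$. There is $x_j\in Z_1$ with $\sfd(x_j,z_j)=\ell_1$, and by (a)
\[
u(z_j)-\ve_j\le w(z_j)=w(x_j)-\ell_1\le u(x_j)-\ell_1 .
\]
In the limit $u(x)-u(z)=\sfd(x,z)=\ell_1$ for some $x\in Z_1$, and again $z\in Z$.

Since $X$ is compact, every open neighbourhood of $Z$ contains $F_0^\ve\cup F_1^\ve$ for small $\ve$. Step 2 and outer regularity now give \eqref{E:claim}.

\medskip\noindent
{\bf Step 4.} \emph{Conclusion.}
By (ii), inequality \eqref{E:claim} says that the function
\[
\alpha\longmapsto\int_{c-\eta}^ch_\alpha-\theta_0\int_{a-\eta}^ah_\alpha-\theta_1\int_{b+\eta}^{b+2\eta}h_\alpha
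\]
has nonnegative integral over $Q_1$. By Lusin's theorem the admissible sets $Q_1$ approximate every Borel subset of $Q_0$ from inside. So the function is nonnegative $\qq$-a.e.\ on $Q_0$. Outside one negligible set, this holds for all rational $a,b,c,\eta$ at once. Dividing by $\eta$, letting $\eta\to0$ and using the continuity of $h_\alpha$, we obtain \eqref{E:add}.
\end{proof}

\begin{corollary}\label{C:two}
If $X$ is not one-dimensional, then $N\ge2$. If moreover $N=2$, then $X$ satisfies $\CD(K,2)$, and hence the optimal isoperimetric inequality of \cite{Mil,CM1}.
\end{corollary}

\begin{proof}
Take a needle of the distance from a point. In \eqref{E:add} put $a=c-t$ and $b=c+t$, and let $t\to0$. This gives $1\ge2^{1-n}$, that is, $N\ge2$.

For $N=2$, inequality \eqref{E:add} is the definition of a $\CD(K,2)$ density. So almost all needles of every $1$-Lipschitz function satisfy $\CD(K,2)$. This is the condition $\CD^1_{\mathrm{Lip}}(K,2)$ of \cite{CMi}, which is proved there to imply $\CD(K,2)$ on essentially non-branching spaces of finite measure.
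\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $\mm(E)=v$, and choose $u$ as in the last statement of Theorem \ref{T:loc}. By Theorem \ref{T:add} and Proposition \ref{P:H}, almost every $h_\alpha$ satisfies \eqref{E:H} with $J=\J_{K,N,D}(v)$.

Let $f=(1-\sfd(\cdot,E)/\delta)^+$. Along each needle, the derivative of $f$ is bounded by $1/\delta$ and vanishes almost everywhere outside $E^\delta\setminus E$. Applying Lemma \ref{L:flux} on each needle and integrating in $\alpha$, we get
\[
v\big(1-\mm(E^\delta)\big)\le\int_Xf\,(\chi_E-v)\,d\mm\le\frac{v(1-v)}{J}\,\frac{\mm(E^\delta)-v}{\delta}.
\]
If $\mm(E^\delta)\to v$ as $\delta\to0$, this gives $\mm^+(E)\ge J$. Otherwise $\mm^+(E)=\infty$. The other assertions are Corollary \ref{C:two} and Propositions \ref{P:strict} and \ref{P:ratio}. \qed

\begin{remark}\label{R:upper}
Let $K=0$ and $N>2$. Give a thin Euclidean rectangle a density that depends only on the long coordinate and is a model $\MCP(0,N-1)$ density in that coordinate. Homotheties show that this non-branching space satisfies $\MCP(0,N)$. Hence no profile larger than $\I_{0,N-1,D}$ can replace $\J_{0,N,D}$ in \eqref{E:main}. By \eqref{E:I}, $\I_{0,N-1,D}(1/2)<2\,\I_{0,N,D}(1/2)$. At $v=1/2$, the best possible gain over \eqref{E:CS} therefore lies between $\Theta_N$ and $2$.
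\end{remark}

\subsection{Rigidity}

\begin{theorem}\label{T:rigid}
Let $K\in\R$, and suppose that $\I_X(v)=\I_{K,N,D}(v)$ for some $v\in(0,1)$. Then $(X,\sfd,\mm)$ is isomorphic to $([0,c+c'],|\cdot|,h\,dx)$, where $(c,c')$ minimizes $\Phi$ on $\Delta$ and
\[
h(x)=\I_{K,N,D}(v)\,\max\left\{\frac{s(c+c'-x)}{s(c')},\frac{s(x)}{s(c)}\right\}^n .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{T:main}, $X$ is a segment or a circle.

Suppose that it is a circle of length $2\ell$. Apply Theorem \ref{T:loc} to the distance from each point. We find that $\mm$ has a positive locally Lipschitz density $h$ satisfying (iii) on every open half circle. Letting the half circle vary gives $|(\log h)'|\le n\ct(\ell)$ almost everywhere.

The needles of any $1$-Lipschitz function are arcs of length at most $\ell$, with density proportional to $h$. At a point dividing such an arc into lengths $c$ and $c'$ we thus have $M_-\le h(c)\hat A(c)$ and $M_+\le h(c)\hat A(c')$, where
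\[
\hat A(c)=\int_0^ce^{nt\ct(\ell)}\,dt .
\]
So \eqref{E:H} holds with
\[
J=\min\left\{\max\Big\{\frac v{\hat A(c)},\frac{1-v}{\hat A(c')}\Big\}:\ c,c'>0,\ c+c'\le\ell\right\},
\]
and the minimum is attained. Since $\ct$ is strictly decreasing, $\hat A(c)<A(c,c')$ whenever $c+c'\le\ell$. Hence $J>\I_{K,N,D}(v)$. The proof of Theorem \ref{T:main} gives $\I_X(v)\ge J$, a contradiction.

Thus $X$ is a segment, of length $L$ say. By \cite[Theorem 3.7]{CS}, $\I_X(v)\ge\min_{c+c'=L}\Phi$, so this minimum equals $\inf_\Delta\Phi$ and equality holds. By \cite[Theorem 3.11]{CS}, equality on a segment forces the density to be the one displayed, up to reflection.
\end{proof}

\section{Branching spaces}\label{S:branch}

Let $L_1\ge\dots\ge L_k>0$, and equip $X=\prod_{i=1}^k[-L_i/2,L_i/2]$ with the sup norm. In this space, a contraction towards a point can leave the $i$-th coordinate unchanged until the remaining distance is $L_i$. This allows the density to vary very quickly in the short directions.

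\begin{lemma}\label{L:box}
Let $\rho$ be a smooth positive probability density on $X$ with $|\partial_i\log\rho|\le\xi_i$ for $i=1,\dots,k$. If
\begin{equation}\label{E:box}
j+L_j\sum_{i=1}^j\xi_i\le N\qquad\text{for }j=1,\dots,k,
\end{equation}
then $(X,\|\cdot\|_\infty,\rho\,dx)$ satisfies $\MCP(0,N)$.
\end{lemma}

\begin{proof}
Fix $o\in X$. For $x\ne o$ let $d=\|x-o\|_\infty$ and define
\[
x_i(r)=o_i+(x_i-o_i)\,\frac{\min\{r,L_i\}}{\min\{d,L_i\}},\qquad 0\le r\le d .
\]
Since $|x_i-o_i|\le\min\{d,L_i\}$, each coordinate is $1$-Lipschitz in $r$. So $r\mapsto x(r)$ is a unit speed geodesic in $X$ from $o$ to $x$.

For $t\in[0,1)$ let $T_t(x)=x((1-t)d)$. This map is locally Lipschitz on $X\setminus\{o\}$. It is injective, because $\|T_t(x)-o\|_\infty=(1-t)d$ determines $d$, and then all the coordinates of $x$.

For almost every $x$ there is a unique index $m$ with $|x_m-o_m|=d$, and then $d\le L_m$. Near $x$, the $m$-th component of $T_t$ is $o_m+(1-t)(x_m-o_m)$. Every other component, say the $i$-th, depends only on $x_i$ and $x_m$. The differential is therefore triangular, and
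\[
\det DT_t(x)=\prod_{i=1}^k\frac{\min\{(1-t)d,L_i\}}{\min\{d,L_i\}} .
\]

Set $g(r)=\log\rho(x(r))+\sum_i\log\min\{r,L_i\}$. For a given $r<d$, let $j$ be the number of indices with $L_i>r$. Only the first $j$ coordinates are moving at $r$, so for almost every $r$
\[
g'(r)\le\sum_{i=1}^j\xi_i+\frac jr\le\frac1r\Big(L_j\sum_{i=1}^j\xi_i+j\Big)\le\frac Nr .
\]
Integrating from $(1-t)d$ to $d$ gives $\rho(T_t(x))\det DT_t(x)\ge(1-t)^N\rho(x)$. By the area formula, $(1-t)^N(T_t)_\sharp\mm\le\mm$, where $\mm=\rho\,dx$. Given a Borel set $E$ of positive measure, we may thus take for $\nu$ the law of $t\mapsto T_t(x)$, with $x$ distributed as $\mm|_E/\mm(E)$.
\end{proof}

\begin{lemma}\label{L:cosh}
Let $\xi_1,\dots,\xi_k>0$ and $\beta_i=\xi_iL_i$. For every $v\in(0,1)$ there is a smooth positive probability density on $X$ with $|\partial_i\log\rho|\le\xi_i$ for which
\begin{equation}\label{E:per}
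\I_X(v)\le\frac{\xi_1+\dots+\xi_k}{\beta_1}\prod_{i=1}^k\frac{\beta_i/2}{\sinh(\beta_i/2)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be the normalized Lebesgue measure on $X$, and let $\Lambda=\prod_i\frac{\sinh(\beta_i/2)}{\beta_i/2}$. For $a\in\R$ consider the probability measure and the set
\[
\mm_a=\frac{\cosh(\langle\xi,x\rangle-a)}{\Lambda\cosh a}\,\lambda,\qquad E_a=\{x\in X:\langle\xi,x\rangle<a\}.
\]
The density of $\mm_a$ satisfies the required bounds. The function $a\mapsto\mm_a(E_a)$ is continuous and takes the values $0$ and $1$, so it equals $v$ for some $a$.

The set $E_a^\delta\setminus E_a$ is contained in the slab $\{0\le\langle\xi,x\rangle-a<\delta\|\xi\|_1\}$. Integrating first in $x_1$ shows that this slab has $\lambda$-measure at most $\delta\|\xi\|_1/\beta_1$. On the slab, $d\mm_a/d\lambda\le\cosh(\delta\|\xi\|_1)/\Lambda$. Letting $\delta\to0$ gives \eqref{E:per}.
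\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Choose
\[
k=\lfloor N\rfloor-3,\qquad L_1=\min\{D,1/\sqrt{K^+}\},\qquad L_i=N^{1-i}L_1,\qquad \beta_i=N-2-i,
\]
and let $\xi_i=\beta_i/L_i$. The box has diameter $L_1\le D$. For each $j$,
\[
j+L_j\sum_{i\le j}\xi_i=N-2+\sum_{i<j}\beta_iN^{i-j}\le N-2+\frac{N-3}{N-1}\le N-1 .
\]
By Lemma \ref{L:box}, the space given by Lemma \ref{L:cosh} satisfies $\MCP(0,N-1)$.

It also satisfies $\MCP(K,N)$, because $\varsigma_t(\theta)\le t^{N-1}$ for $\theta\le L_1$. This is clear for $K\le0$. For $K>0$ put $y=\theta\sqrt{K/n}$, so that $ny^2\le1$. Since $1/r-\cot r\le r$ on $(0,1]$,
\[
n\log\frac{\sin(ty)}{t\sin y}=n\int_{ty}^y\Big(\frac1r-\cot r\Big)dr\le\frac{1-t^2}{2}\le-\log t ,
\]
which is the required inequality.

We now estimate \eqref{E:per}. Its first factor is at most $\sum_i1/L_i\le N^k/L_1$. Since $1\le\beta_i\le N$, each factor in the product is at most $2Ne^{-\beta_i/2}$. Finally $\beta_i\ge k+1-i$, so $\sum_i\beta_i\ge k^2/2\ge(N-4)^2/2$. Altogether
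\[
\I_X(v)\le L_1^{-1}(2N^2)^Ne^{-(N-4)^2/4}.
\]
The lower bound for $\I_{K,N,D}$ was proved in \eqref{E:coercive}.

For the planar example we may assume $D=1$, by scaling. Take
\[
k=2,\qquad L_1=1,\qquad L_2=\frac2{N-1},\qquad \xi_1=N-1,\qquad \xi_2=\frac{(N-1)(N-4)}2 .
\]
Both conditions in \eqref{E:box} hold with equality. For $N\ge30$ one has $7N^2<(e/2)^N$, and \eqref{E:per} gives
\[
\I_X(1/2)\le\frac{(N-1)(N-2)(N-4)}{8\sinh\frac{N-1}2\,\sinh\frac{N-4}2}<7N^3e^{-N}<N2^{-N}<\I_{0,N,1}(1/2).\qedhere
\]
\end{proof}

\end{document}
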